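\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{bm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Landau levels using chirped multi-frequency radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a way to turn the flux lattice formed by a Raman frequency comb and a field gradient into a uniform artificial magnetic field for two-level atoms. Chirping the comb sets the lattice in motion, while a constant force holds the atoms in place. We prove that the dynamics then converges at high driving frequency to that of the Landau Hamiltonian, with or without smooth interactions. At finite frequency, a growing number of levels are flat up to an error that is exponentially small in a power of the frequency. Each has unit Chern number and approaches the quantum geometry of the corresponding Landau level. No tuning of the laser intensities is required.
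\end{abstract}
\maketitle

\section{Introduction}

Artificial magnetic fields bring quantum Hall physics within reach of neutral atoms \cite{Dalibard2011,Cooper2019}. Rotation and pulsed quadrupoles give uniform fields, but rely on potentials that grow quadratically across the cloud \cite{Cooper2008,Sorensen2005,GD2014}. A single Raman resonance in a gradient gives a field only in a strip \cite{Lin2009}. Optical flux lattices cover an unlimited area \cite{Cooper2011,JS2012}. Andrijauskas, Spielman and Juzeli\={u}nas \cite{ASJ} built one from a gradient and a Raman frequency comb. Using an approximate Floquet Hamiltonian, they found numerically five consecutive bands with unit Chern number. These bands disperse, and the field is far from uniform. Indeed, the flux density of a static two-level lattice must vanish somewhere in each cell \cite{Cooper2011}.

Later work has narrowed the gap between such bands and Landau levels. Besides using more internal states \cite{CM2012}, one can use dark states \cite{ND,BJ} or add a tuned scalar potential \cite{SC}. The strongest results we know are those of Sommer and Cooper \cite{SC} and of Burba, Borodinas and Juzeli\={u}nas \cite{BBJ}. Their fine-tuned three-level lattices reduce to the Aharonov-Casher Hamiltonian, whose lowest band is exactly flat. This holds at infinite coupling, and finite coupling broadens the band \cite{BBJ}. The field remains nonuniform and the excited bands generically disperse. Flattening even the second band of an Aharonov-Casher Hamiltonian calls for a position-dependent mass \cite{SMC}.

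Our technique moves the lattice of Ref.~\cite{ASJ} past the atoms in an irrational direction and cancels the mean Lorentz force with a constant force. We show that, to all orders in the inverse frequency, the effective Hamiltonian depends only on the kinetic momentum in a uniform field. Two internal states then give a whole ladder of flat levels with asymptotically uniform Berry curvature. The residual broadening at finite frequency is smaller than any power of the inverse frequency. The proof covers every coupling strength $0<v_0<1/2$ of Ref.~\cite{ASJ}, and also continuously illuminated flux lattices.

Several ingredients are borrowed. The mean force of a moving lattice is a form of Thouless pumping \cite{Thouless1983}. Averaging a Berry curvature with incommensurate frequencies underlies topological frequency conversion \cite{Martin2017,Crowley2019}. The role of the force direction in crossed fields is known from tight-binding models \cite{Kolovsky2014}. Our expansion follows the pattern of adiabatic perturbation theory \cite{Nenciu1993,PST2003,Novicenko2017} and of exponentially accurate constructions with Diophantine frequencies \cite{Popov2000,Else2020}. The estimates that we need are derived here.

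The paper proceeds in three steps. First we describe the chirped lattice. Next we derive its effective Hamiltonian from the full time evolution. Finally we obtain the flat levels, their geometry and the dynamics of interacting atoms.

\section{Chirped pulsed lattice}

We start from the setup of Ref.~\cite{ASJ}. An atom of mass $M$ has a detuning gradient $\Delta'>0$ along $\mathbf{e}_x$ between the states $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$. Raman beams couple these states with two interleaved combs that carry opposite recoils $\pm\hbar K_0\mathbf{e}_y$:
\begin{equation}
V(Y,t)=V_0\sum_n\left[\rme^{\rmi(K_0Y-2n\omega t)}+\rme^{-\rmi(K_0Y+(2n+1)\omega t)}\right]|\!\downarrow\rangle\langle\uparrow\!|+{\rm H.c.}
\end{equation}
We translate this pattern at a velocity $\bm{w}_0$ and add a state-independent force $\bm{F}_0$:
\begin{equation}
\fl H(t)=-\frac{\hbar^2\nabla^2}{2M}+\frac{\Delta'}{2}(X-w_{0x}t)\sigma_3+V(Y-w_{0y}t,t)-F_{0x}X-F_{0y}Y.
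\label{eq:H}
\end{equation}
Motion along $\mathbf{e}_x$ is a linear chirp of the two-photon detuning. Motion along $\mathbf{e}_y$ shifts the even and odd combs by $\pm K_0w_{0y}$. In the time domain the combs are a train of kicks, and both changes affect only the phases within each kick. They can therefore be programmed in the radiofrequency waveform that generates the comb.

The mechanism is easiest to see at weak coupling. The resonances lie on lines spaced by $\hbar\omega/\Delta'$, and an atom gains a momentum of magnitude $\hbar K_0$ at each line it crosses. The vector potential is thus a staircase with mean slope $K_0\Delta'/\omega$. When the lines sweep quickly past the atom, the staircase averages to a straight line. Motion along $\mathbf{e}_y$ averages the remaining modulation. The kicks also exert a mean force, which we cancel by choosing
\begin{equation}
\bm{F}_0=\frac{K_0\Delta'}{\omega}\,(w_{0y},-w_{0x}).
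\label{eq:F0}
\end{equation}
This condition does not involve the laser intensity. By Galilean invariance, a different force merely changes the frame in which the atoms are at rest.

\section{Theoretical analysis}

In this Section we (1) fix the units and the high-frequency limit; (2) find the dressed state and its flux; (3) construct the effective Hamiltonian to all orders; (4) establish the Landau levels; and (5) include interactions and estimate experimental parameters.

\subsection{Dimensionless units}

As in Ref.~\cite{ASJ}, we use $\tau=\omega t$, $\bm{r}=(x,y)=K_0(X,Y)$ and the energy unit $\hbar\omega$, with $\beta=\Delta'/(\hbar\omega K_0)$ and $v_0=V_0/(\hbar\omega)$. The small parameter $\epsilon$ is defined by the recoil energy,
\begin{equation}
E_{\rm r}=\frac{\hbar K_0^2}{2M\omega}=\frac{\epsilon^3}{2}.
\end{equation}
We write the dimensionless velocity and force as $\epsilon\bm{w}$ and $\epsilon\bm{F}$, and keep $\beta$, $v_0$ and $\bm{w}$ fixed as $\epsilon\to0$. With $\bm{k}=-\rmi\nabla$, Eq.~(\ref{eq:H}) becomes
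\begin{equation}
h(\tau)=\frac{\epsilon^3}{2}\bm{k}^2+v(\bm{r}-\epsilon\tau\bm{w},\tau)-\epsilon\bm{F}\cdot\bm{r},
\label{eq:h}
\end{equation}
where
\begin{equation}
\fl v(\bm{r},\tau)=\frac{\beta x}{2}\sigma_3+\sum_l\left[f_1\sigma_1\,\delta(\tau-2\pi l)+f_2\sigma_2\,\delta(\tau-\pi-2\pi l)\right],
\label{eq:v}
\end{equation}
$f_1=2\pi v_0\cos y$ and $f_2=2\pi v_0\sin y$. The kicks, the passage of lattice cells and the cyclotron motion have frequencies of order $1$, $\epsilon$ and $\epsilon^3$, respectively.

The proofs allow a more general Hermitian matrix $v$ of period $2\pi$ in $\tau$. It may be the sum of a constant matrix times $x$, a term piecewise continuous in $\tau$, and finitely many kicks per period. The last two parts must be bounded, together with each of their spatial derivatives. The evolution operator $U(\tau)$ of Eq.~(\ref{eq:h}) is then unitary and preserves Schwartz functions. Below, $C$ denotes constants independent of $\epsilon$, of $\tau$ and of the level index.

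\subsection{Dressed state and magnetic flux}

Let $R(\bm{r},\tau)$ solve $\rmi\partial_\tau R=vR$ at a fixed position, for $0\le\tau\le2\pi$. The times $0$ and $2\pi$ are taken just before a kick, and the unitary initial value $R(\bm{r},0)$ fixes a gauge. Define
\begin{equation}
\bm{a}(\bm{r},\tau)=\rmi R^{-1}\nabla R,\qquad \mathcal{K}(\bm{r})=R(\bm{r},0)^{-1}R(\bm{r},2\pi).
\end{equation}
We need three properties.
\begin{itemize}
\item[(A)] The matrices $\bm{a}$ and $\mathcal{K}$ are periodic on a two-dimensional lattice. They are analytic and bounded in a complex strip around the real plane, uniformly in $\tau$.
\item[(B)] $\mathcal{K}$ has an everywhere simple eigenvalue $\rme^{-2\pi\rmi E(\bm{r})}$, with $E$ real, smooth and periodic. For its unit eigenvector $u$, the curl of $\bm{\mathcal{A}}=\rmi u^\dagger\nabla u$ has a cell average $B\ne0$.
\item[(C)] For some $\nu\ge1$, all reciprocal lattice vectors $\bm{G}\neq0$ obey $|\bm{w}\cdot\bm{G}|\ge C^{-1}|\bm{G}|^{-\nu}$.
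\end{itemize}
The force is always chosen as
\begin{equation}
\bm{F}=B\,(w_y,-w_x).
\label{eq:F}
\end{equation}

\begin{proposition}
For $0<v_0<1/2$, the comb (\ref{eq:v}) satisfies (A) and (B) with $B=\beta$. Its cell has sides $a_x=2/\beta$ and $a_y=\pi$, and encloses the flux $2\pi$.
\end{proposition}

\noindent\emph{Proof.} Take $R(\bm{r},0)=\rme^{\rmi y\sigma_3/2}$. Shifting $x$ by $2/\beta$ multiplies $R$ on the left by $\rme^{-\rmi\tau\sigma_3}$. Shifting $y$ by $\pi$ multiplies it on the left by $\rmi\sigma_3$. Hence $\bm{a}$ and $\mathcal{K}$ are periodic, and they are entire functions of $\bm{r}$. Multiplying the exponentials gives $\mathcal{K}=q_0-\rmi\bm{q}\cdot\bm{\sigma}$, with the coefficients found in Ref.~\cite{ASJ}:
\begin{eqnarray}
q_0=\cos f_1\cos f_2\cos\pi\beta x,\nonumber\\
q_1+\rmi q_2=\rme^{\rmi y}\left(\rme^{\rmi\pi\beta x}\sin f_1\cos f_2+\rmi\cos f_1\sin f_2\right),\\
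q_3=\cos f_1\cos f_2\sin\pi\beta x-\sin f_1\sin f_2.\nonumber
\end{eqnarray}
A degeneracy needs $|q_0|=1$, so that both $f_1$ and $f_2$ are multiples of $\pi$. This is impossible because $0<f_1^2+f_2^2<\pi^2$. We may therefore take $u$ along $\bm{q}$ and $E=(\arccos q_0)/2\pi$.

The flux is quantized and continuous in $v_0$, so it suffices to compute it for $v_0<1/4$. Then $q_1+\rmi q_2=0$ requires $|f_1|=|f_2|$. Each cell contains two zeros: $(1/2\beta,3\pi/4)$ with $q_3=1$, and $(3/2\beta,\pi/4)$ with $q_3=-1$. Near the second,
\[
q_1+\rmi q_2\simeq\rme^{\rmi\pi/4}\left[\frac{\pi\beta}{2}\sin(2\sqrt2\pi v_0)\,\rmd x+2\sqrt2\,\rmi\pi v_0\,\rmd y\right],
\]
so the azimuth $\phi$ of $\bm{q}$ winds by $+2\pi$. In the gauge $\bm{\mathcal{A}}=-\sin^2(\theta/2)\nabla\phi$, with $\theta$ the polar angle of $\bm{q}$, this is the only singular point. Stokes' theorem gives the flux $2\pi$. \hfill$\square$

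\medskip
With $B=\beta$, Eq.~(\ref{eq:F}) is Eq.~(\ref{eq:F0}). Property (C) holds for almost every direction. For example, it holds with $\nu=1$ if $(w_x/a_x)/(w_y/a_y)$ is the golden ratio.

A continuously illuminated flux lattice $v(\bm{r})$, made of finitely many plane waves and having an everywhere nondegenerate dressed state, also satisfies (A) and (B). One takes $R=\rme^{-\rmi\tau v}$ and chooses the unit $\hbar\omega$ larger than all dressed-state splittings. In that case $\epsilon\to0$ is the deep-lattice limit, and the lattice is moved by detuning its beams.

\subsection{Effective Hamiltonian}

The commutators between the kinetic energy and the kicks, which were dropped in Ref.~\cite{ASJ}, are of first order in $E_{\rm r}$, like the kinetic energy itself. We keep them through the matrix vector potential $\bm{a}$.

We write $\langle\cdot\rangle$ for the cell average, an overline for the average over one period, and $\partial_w=\bm{w}\cdot\nabla$. By (C), $\partial_w$ has an inverse on analytic periodic functions of zero mean. Put
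\begin{equation}
S=\partial_w^{-1}(E-\langle E\rangle),\qquad \bm{\xi}=\bm{r}-\epsilon\tau\bm{w},\qquad \tau'=\tau\ {\rm mod}\ 2\pi .
\end{equation}
Since $\bm{F}\cdot\bm{w}=0$, the Hamiltonian in the coordinates $\bm{\xi}$ is $\epsilon^3\bm{k}^2/2-\epsilon\bm{w}\cdot\bm{k}+v-\epsilon\bm{F}\cdot\bm{\xi}$. Write the atomic state as $\rme^{\rmi S/\epsilon+\rmi\tau'E}R(\bm{\xi},\tau')\Theta$, and set $\hat{\bm{a}}=\bm{a}-\tau'\nabla E$. Within a period, the Schr\"odinger equation is exactly
\begin{equation}
\fl \rmi\partial_\tau\Theta=\left\{\langle E\rangle-\epsilon\bm{w}\cdot(\bm{k}-\hat{\bm{a}})-\epsilon\bm{F}\cdot\bm{\xi}+\frac{\epsilon}{2}\left[\epsilon(\bm{k}-\hat{\bm{a}})+\nabla S\right]^2\right\}\Theta .
\label{eq:Theta}
\end{equation}
At the end of each period $\Theta$ is multiplied by $\hat{\mathcal{K}}=\rme^{2\pi\rmi E}\mathcal{K}$, which leaves $u$ unchanged. The phase $S/\epsilon$ has absorbed the adiabatic potential $E$, so that potential need not be flat.

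We now separate the dressed spinor from a scalar envelope. Let
\begin{equation}
\bm{A}=\frac{B}{2}(-\xi_y,\xi_x),\qquad \bm{\Pi}=\bm{k}-\bm{A},\qquad \bm{D}=\bm{k}+\bm{A},
\end{equation}
so that $[\Pi_x,\Pi_y]=\rmi B$. The curl of $\bm{\mathcal{A}}-\bm{A}$ is analytic, periodic and of zero mean. Solving a Poisson equation, we can choose the phase of $u$ on the whole plane so that $\bm{\mathcal{A}}-\bm{A}$ is itself analytic and periodic. With $P=uu^\dagger$, this gives
\begin{equation}
\bm{D}u=\bm{\zeta}u,\qquad \bm{\zeta}=-\rmi(\nabla P)P+(\bm{A}-\bm{\mathcal{A}})P ,
\label{eq:zeta}
\end{equation}
where $\bm{\zeta}$ is analytic and periodic.

Let $\mathcal{S}$ be the space of spinors $\varphi=\mathsf{M}u$, where $\mathsf{M}=\mathsf{M}P$ is an analytic periodic matrix. These spinors are bounded. By Eq.~(\ref{eq:zeta}), $\bm{D}$ maps $\mathcal{S}$ to itself, and it is symmetric for the product $\langle\varphi^\dagger\varphi'\rangle$. For a scalar function $\psi$,
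\begin{equation}
\bm{k}(\varphi\psi)=(\bm{D}\varphi)\psi+\varphi\,\bm{\Pi}\psi .
\label{eq:Leibniz}
\end{equation}
The choice (\ref{eq:F}) makes the operator
\begin{equation}
\mathcal{G}=\bm{w}\cdot\bm{\Pi}+\bm{F}\cdot\bm{\xi}=\bm{w}\cdot\bm{k}+\frac12\bm{F}\cdot\bm{\xi}
\end{equation}
commute with both components of $\bm{\Pi}$. It generates the magnetic translation that undoes the motion of the frame: $(\rme^{\rmi\epsilon\tau\mathcal{G}}\psi)(\bm{\xi})=\rme^{\rmi\epsilon\tau\bm{F}\cdot\bm{r}/2}\psi(\bm{r})$.

We seek $\Theta=W\rme^{\rmi\epsilon\tau\mathcal{G}}\psi$ with $W=\sum_\gamma\varphi_\gamma(\bm{\xi},\tau')\Pi^\gamma$. Here $\varphi_\gamma\in\mathcal{S}$, and $\Pi^\gamma$ runs over ordered words in $\Pi_x$ and $\Pi_y$. In the laboratory the atomic state is then
\begin{equation}
\fl (J[W]\psi)(\bm{r})=\rme^{\rmi\epsilon\tau\bm{F}\cdot\bm{r}/2+\rmi S(\bm{\xi})/\epsilon+\rmi\tau'E(\bm{\xi})}R(\bm{\xi},\tau')\sum_\gamma\varphi_\gamma(\bm{\xi},\tau')\,(\Pi^\gamma\psi)(\bm{r}).
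\label{eq:J}
\end{equation}
In particular, $J[u]$ is multiplication by a unit spinor, which we call $\eta(\bm{r},\tau)$.

Insert this form into Eq.~(\ref{eq:Theta}) and use Eq.~(\ref{eq:Leibniz}). The unbounded term $\epsilon\mathcal{G}$ cancels against the time derivative of the magnetic translation. What remains acts on $W$ as $\bar e+Q$, where $\bar e=\langle E\rangle+\epsilon\langle g\rangle$, $Q=\epsilon Q_1+\epsilon^2Q_2+\epsilon^3Q_3$ and
\begin{eqnarray}
Q_1=-\bm{w}\cdot(\bm{D}-\hat{\bm{a}})+\frac12|\nabla S|^2-\langle g\rangle,\nonumber\\
Q_2=\nabla S\cdot\bm{\Pi}+\frac12\{\nabla S,\bm{D}-\hat{\bm{a}}\},\label{eq:Q}\\
Q_3=\frac12(\bm{D}-\hat{\bm{a}}+\bm{\Pi})^2.\nonumber
\end{eqnarray}
In these expressions $\bm{\Pi}$ multiplies the words from the left, and all other factors act on the spinors. The real periodic function $g$ is
\[
g=-\bm{w}\cdot\overline{u^\dagger(\bm{D}-\hat{\bm{a}})u}+\frac12|\nabla S|^2 .
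\]
Multiplying $u$ by $\exp[\rmi\partial_w^{-1}(g-\langle g\rangle)]$ makes $g$ constant and preserves the properties above. We adopt this phase, so that for any periodic scalar $p$
\begin{equation}
\overline{u^\dagger Q_1(up)}=\rmi\partial_wp .
\label{eq:Q1}
\end{equation}

Suppose that $\hat{\mathcal{K}}W(2\pi)=W(0)$. Then $J[W]\psi$ joins correctly between periods and across each kick. Between kicks, for any polynomial $h_{\rm eff}$ in $\bm{\Pi}$,
\begin{equation}
\fl (\rmi\partial_\tau-h)J[W]\psi=J[W](\rmi\partial_\tau-\bar e-h_{\rm eff})\psi+J[\rmi\partial_\tau W+Wh_{\rm eff}-QW]\psi .
\label{eq:key}
\end{equation}
The last term can be removed to all orders.

\begin{proposition}\label{prop:heff}
Under (A)--(C) there are formal series $W=u+\sum_{m\ge1}\epsilon^mW_m$ and $h_{\rm eff}=\sum_{m\ge2}\epsilon^mh_m$ such that
\begin{equation}
\rmi\partial_\tau W+Wh_{\rm eff}=QW,\qquad \hat{\mathcal{K}}W(2\pi)=W(0).
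\label{eq:W}
\end{equation}
Both $W_m$ and $h_{m+1}$ have degree at most $m$ in $\bm{\Pi}$, and each $h_m$ has constant coefficients. Moreover $h_2$ is a real number and
\begin{equation}
h_3=h_{\rm L}+c,\qquad h_{\rm L}=\frac12(\bm{\Pi}+\bm{b})^2,
\label{eq:h3}
\end{equation}
with real constants $\bm{b}$ and $c$. Finally, $h_{\rm eff}^\dagger\Gamma=\Gamma h_{\rm eff}$ for a series $\Gamma=1+O(\epsilon)$ of polynomials in $\bm{\Pi}$.
\end{proposition}

\noindent\emph{Proof.} Set $W_0=u$ and $W_m=0$ for $m<0$. At order $m$, Eq.~(\ref{eq:W}) reads
\begin{equation}
\rmi\partial_\tau W_m=I_m,\qquad I_m=\sum_{j=1}^3Q_jW_{m-j}-\sum_{j=2}^mW_{m-j}h_j ,
\label{eq:I}
\end{equation}
together with $(1-\hat{\mathcal{K}}^{-1})W_m(0)=2\pi\rmi\,\overline{I_m}$. By (B), $1-\hat{\mathcal{K}}^{-1}$ annihilates $u$ and has an analytic periodic inverse on the orthogonal complement. A solution therefore exists exactly when $\overline{u^\dagger I_m}=0$. It has the form $W_m=Z_m+up_m$, where
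\begin{equation}
Z_m(\tau)=2\pi\rmi(1-\hat{\mathcal{K}}^{-1})^{-1}\overline{I_m}-\rmi\int_0^\tau I_m\,\rmd\tau_1
\label{eq:Z}
\end{equation}
and $p_m$ is any time-independent polynomial in $\bm{\Pi}$ with periodic scalar coefficients.

For $m=1$ the solvability condition follows from Eq.~(\ref{eq:Q1}). At order $m+1$ it becomes $\rmi\partial_wp_m+s_m=h_{m+1}$, with
\begin{equation}
s_m=\overline{u^\dagger\Big(Q_1Z_m+Q_2W_{m-1}+Q_3W_{m-2}-\sum_{j=2}^mW_{m+1-j}h_j\Big)} .
\label{eq:s}
\end{equation}
This involves only known quantities, and we take
\begin{equation}
h_{m+1}=\langle s_m\rangle,\qquad p_m=\rmi\partial_w^{-1}(s_m-\langle s_m\rangle).
\label{eq:hp}
\end{equation}
This closes the induction. The operator $Q_j$ raises the degree by at most $j-1$. Hence $Z_m$ has degree at most $m-1$, and $s_m$ has degree at most $m$.

The only $\bm{\Pi}$-dependent term of $s_1$ is $\nabla S\cdot\bm{\Pi}$, whose cell average vanishes. Thus $h_2$ is a number, and the $\bm{\Pi}$-dependent part of $p_1$ is $\rmi\nabla\tilde S\cdot\bm{\Pi}$, where $\tilde S=\partial_w^{-1}S$. The quadratic part of $s_2$ is therefore
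\[
\frac12\bm{\Pi}^2+\rmi\sum_{i,j}(\partial_iS)(\partial_j\tilde S)\,\Pi_i\Pi_j .
\]
The average $\langle\partial_iS\,\partial_j\tilde S\rangle=\rmi\sum_{\bm{G}}G_iG_j(\bm{w}\cdot\bm{G})|\tilde S_{\bm{G}}|^2$ vanishes, since its terms are odd in $\bm{G}$. This gives Eq.~(\ref{eq:h3}) with possibly complex $\bm{b}$ and $c$.

For two series define $(W,W')=\sum\langle\varphi_\gamma^\dagger\varphi'_{\gamma'}\rangle(\Pi^\gamma)^\dagger\Pi^{\gamma'}$. Each $Q_j$ is symmetric for this product, so Eq.~(\ref{eq:W}) implies
\[
\rmi\partial_\tau(W,W)=h_{\rm eff}^\dagger(W,W)-(W,W)h_{\rm eff}.
\]
Since $\hat{\mathcal{K}}$ is unitary, $(W,W)$ is periodic in time. Averaging gives $h_{\rm eff}^\dagger\Gamma=\Gamma h_{\rm eff}$ with $\Gamma=\overline{(W,W)}$. The orders $\epsilon^2$ and $\epsilon^3$ of this identity show that $h_2$ is real and $h_3$ is Hermitian. \hfill$\square$

\medskip
The constant $\bm{b}$ is a pure gauge, so $h_{\rm L}$ is the Landau Hamiltonian in the uniform field $B$. Every higher correction depends on $\bm{\Pi}$ alone and commutes with all magnetic translations. It can shift the levels but cannot broaden them.

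\subsection{Landau levels and Chern numbers}

Let $\mathcal{L}_n\subset L^2(\mathbb{R}^2)$ be the eigenspace of $h_{\rm L}$ with energy $|B|(n+1/2)$, and put $e_*=\bar e+\epsilon^2h_2+\epsilon^3c$. Our main result concerns the exact evolution $U(\tau)$.

\begin{theorem}\label{th:main}
Assume (A)--(C) and Eq.~(\ref{eq:F}). There is $\mu>0$, depending only on $\nu$, for which the following holds with $\alpha=1/(2\mu)$ and all sufficiently small $\epsilon$. For every integer $0\le n\le\epsilon^{-\alpha}$ there are a real energy $e_n$ and linear maps $J_n(\tau)$ from $\mathcal{L}_n$ to atomic states such that, for all $\psi\in\mathcal{L}_n$ and $\tau\ge0$,
\begin{eqnarray}
\|U(\tau)J_n(0)\psi-\rme^{-\rmi e_n\tau}J_n(\tau)\psi\|\le\tau\exp(-\epsilon^{-\alpha})\|\psi\|,\label{eq:T1}\\
\|J_n(\tau)\psi-\eta(\tau)\psi\|\le C\epsilon(n+1)^\mu\|\psi\|,\label{eq:T2}\\
|e_n-e_*-\epsilon^3|B|(n+1/2)|\le C\epsilon^4(n+1)^\mu .\label{eq:T3}
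\end{eqnarray}
\end{theorem}

The same energy $e_n$ serves for every state of the level, however large its extent. Since $|\eta|=1$, the atomic density stays within $O(\epsilon(n+1)^\mu)$ of the stationary density $|\psi|^2$, in the $L^1$ norm, for times up to $\epsilon\exp(\epsilon^{-\alpha})$. In this sense both the bandwidth and the loss rate are at most $\exp(-\epsilon^{-\alpha})$, while the level spacing approaches $\epsilon^3|B|$. For the comb, this spacing is the cyclotron frequency $\omega_c=K_0\Delta'/(M\omega)$.

\medskip
\noindent\emph{Proof.} Factor $L^2(\mathbb{R}^2)$ into the cyclotron oscillator, with eigenstates $|l\rangle$ of $h_{\rm L}$, and the guiding centre. The operators $\bm{\Pi}$ act only on the oscillator, where $h_{\rm L}$ is nondegenerate. Rayleigh-Schr\"odinger theory gives a formal eigenvector $\chi=\sum\epsilon^m\chi_m$ of $h_{\rm eff}$, with eigenvalue
\begin{equation}
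\lambda=\epsilon^2h_2+\epsilon^3\Big[|B|(n+1/2)+c+\sum_{m\ge1}\epsilon^m\lambda_m\Big].
\label{eq:lambda}
\end{equation}
Here $\chi_0=|n\rangle$ and, for $m\ge1$, $\langle n|\chi_m\rangle=0$ and
\begin{equation}
\fl \lambda_m=\sum_{j=1}^m\langle n|h_{3+j}|\chi_{m-j}\rangle,\qquad
\left[h_{\rm L}-|B|(n+1/2)\right]\chi_m=\sum_{j=1}^m(\lambda_j-h_{3+j})\chi_{m-j}.
\label{eq:RS}
\end{equation}
The degree of $h_{3+j}$ is at most $3j$, so $\chi_m$ contains only levels $l\le n+3m$. Taking the expectation of $h_{\rm eff}^\dagger\Gamma=\Gamma h_{\rm eff}$ in $\chi$ shows that all $\lambda_m$ are real.

The series $\Xi=W\chi=\sum\epsilon^m\Xi_m$ solves Eq.~(\ref{eq:W}) with $h_{\rm eff}$ replaced by $\lambda$. Each coefficient is a finite sum $\Xi_m=\sum_{l\le n+3m}\varphi_{ml}|l\rangle$. We identify $|l\rangle$ with the isometry $\mathcal{L}_n\to\mathcal{L}_l$, which is a normalized power of a ladder operator. Equation~(\ref{eq:J}) then defines $J[\Xi_m]$ on $\mathcal{L}_n$, with operator norm at most $\sum_l\sup|\varphi_{ml}|$. The Appendix introduces a norm $\|\cdot\|_*$ that dominates this sum, and proves that
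\begin{equation}
\fl \|\Xi_m\|_*,\ |\lambda_m|\le\left[C_1(n+m)^\mu\right]^m\quad(m\ge1),\qquad
\|J[Q_j\Xi_m]\|\le C(n+m+1)\|\Xi_m\|_* .
\label{eq:Gevrey}
\end{equation}

Let $N=\lfloor\epsilon^{-\alpha}\rfloor$. Truncate $\Xi$ and the sum in Eq.~(\ref{eq:lambda}) at $m=N$, and call the results $\Xi^{(N)}$ and $\lambda^{(N)}$. Define $J_n=J[\Xi^{(N)}]$ and $e_n=\bar e+\lambda^{(N)}$. For $m\le N$ we have
\[
\epsilon C_1(n+m)^\mu\le\vartheta,\qquad \vartheta=2^\mu C_1\epsilon^{1/2}.
\]
For $\vartheta\le1/2$, the terms with $m\ge1$ in either series therefore sum to at most
\[
\epsilon C_1\sum_{m\ge1}(n+m)^\mu\vartheta^{m-1}\le C\epsilon(n+1)^\mu .
\]
Since $J[\Xi_0]=\eta$ on $\mathcal{L}_n$, this proves Eqs.~(\ref{eq:T2}) and (\ref{eq:T3}).

The condition $\hat{\mathcal{K}}\Xi(2\pi)=\Xi(0)$ holds order by order, so it survives the truncation exactly. In the residual $\rmi\partial_\tau\Xi^{(N)}+\lambda^{(N)}\Xi^{(N)}-Q\Xi^{(N)}$, all orders up to $N$ cancel. The remaining terms are of two kinds:
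\begin{itemize}
\item $Q_j$, $h_2$ or $|B|(n+1/2)+c$ acting on $\Xi_m$ with $m\ge N-2$;
\item products $\lambda_j\Xi_m$ with $j+m\ge N-2$.
\end{itemize}
By Eq.~(\ref{eq:Gevrey}), the associated operator has norm at most $C(n+N)^2\vartheta^{N-2}$. This is less than $\exp(-\epsilon^{-\alpha})$ for small $\epsilon$, because $\vartheta\to0$. Now apply Eq.~(\ref{eq:key}) to $\rme^{-\rmi e_n\tau}\psi$, with $\psi$ a Schwartz function. Its first term vanishes, and Duhamel's formula with the unitarity of $U$ gives Eq.~(\ref{eq:T1}). The bound extends to all of $\mathcal{L}_n$ by density. \hfill$\square$

\medskip
We next determine the geometry of these levels. Fix $n$ and suppose that the cell encloses one flux quantum, as it does for the comb. Under a lattice translation $\bm{d}$, all spinors in $\mathcal{S}$ acquire the same phase, whose gradient is $-\bm{A}(\bm{d})$. Translating $\Theta$ by $\bm{d}$ is thus equivalent to a magnetic translation of $\psi$. Consequently $J_n$ maps the magnetic Bloch states $\psi_{n\bm{\kappa}}$ of $\mathcal{L}_n$ onto a single Bloch band, whose states have the form $\sum_l\eta_l\psi_{l\bm{\kappa}}$. The spinors $\eta_l$ do not depend on the quasi-momentum $\bm{\kappa}$.

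The position is the sum of the guiding-centre and cyclotron coordinates. On the cell-periodic part of $\psi_{l\bm{\kappa}}$, the derivative $\rmi\nabla_{\bm{\kappa}}$ therefore acts as an $l$-independent connection plus a combination of ladder operators. The ladder operators cost only a factor $C(n+3m+1)^{1/2}$ in the term $\Xi_m$. By Eq.~(\ref{eq:Gevrey}), the Bloch states and their covariant derivatives differ by $O(\epsilon)$ from those of $\eta\psi_{n\bm{\kappa}}$. Multiplication by the unit spinor $\eta$ preserves all overlaps. The Berry curvature $\Omega_n$ and the quantum metric $g^{(n)}_{ij}$ thus take the Landau values \cite{Ozawa2021}
\begin{equation}
|\Omega_n(\bm{\kappa})|=\frac{1}{|B|}+O(\epsilon),\qquad
g^{(n)}_{ij}(\bm{\kappa})=\frac{n+1/2}{|B|}\,\delta_{ij}+O(\epsilon),
\end{equation}
uniformly in $\bm{\kappa}$. The Brillouin zone has area $2\pi|B|$, so for small $\epsilon$ the Chern number has unit magnitude, with the same sign for every $n$. For $n=0$, the violation ${\rm tr}\,g^{(0)}-|\Omega_0|$ of the ideal-band condition is $O(\epsilon^2)$. Indeed, it is the squared norm of a projected antiholomorphic derivative that vanishes for the lowest Landau level.

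\subsection{Interacting atoms}

Consider $\mathcal{N}$ atoms, each governed by Eq.~(\ref{eq:h}), with an added state-independent potential $\epsilon^3\Phi(\bm{r}_1,\ldots,\bm{r}_{\mathcal{N}})$. The real function $\Phi$ and each of its derivatives are assumed bounded. It may describe interactions and a trap of finite depth, both as strong as the cyclotron energy. Let $U_\Phi$ be the exact evolution, $\eta_{\mathcal{N}}$ the product of the spinors $\eta$, and $H_{\rm L}=\sum_ih_{\rm L}^{(i)}+\Phi$.

\begin{theorem}
Assume (A)--(C) and Eq.~(\ref{eq:F}). For every Schwartz function $\psi$ there is a constant $C_\psi$, depending also on $\mathcal{N}$ and $\Phi$, such that for all $\tau\ge0$ and $\epsilon\le1$
\begin{equation}
\fl \left\|U_\Phi(\tau)\eta_{\mathcal{N}}(0)\psi-\rme^{-\rmi\mathcal{N}e_*\tau}\eta_{\mathcal{N}}(\tau)\,\rme^{-\rmi\epsilon^3\tau H_{\rm L}}\psi\right\|\le C_\psi\,\epsilon\,(1+\epsilon^3\tau).
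\end{equation}
\end{theorem}

\noindent\emph{Proof.} Truncate $W$ and $h_{\rm eff}$ at third order, and let $\mathcal{J}$ be the tensor product of the maps $J[W]$. Write $\|\psi\|_s=\sum_{|\gamma|\le s}\|\Pi^\gamma\psi\|$, where the words now involve all atoms. For a large enough even $s$, Eq.~(\ref{eq:J}) gives
\[
\|(\mathcal{J}-\eta_{\mathcal{N}})\psi\|+\|[\Phi,\mathcal{J}]\psi\|\le C\epsilon\|\psi\|_s .
\]
The commutator is small because $\Phi$ commutes with $\eta_{\mathcal{N}}$ and has bounded derivatives.

Put $\psi(\tau)=\exp[-\rmi\tau(\mathcal{N}e_*+\epsilon^3H_{\rm L})]\psi$ and apply Eq.~(\ref{eq:key}) to each atom. The residual of $\mathcal{J}\psi(\tau)$ in the full Schr\"odinger equation consists of $\epsilon^3[\mathcal{J},\Phi]\psi(\tau)$ and of truncation terms of order $\epsilon^4$. Its norm is at most $C\epsilon^4\|\psi(\tau)\|_s$.

The norm $\|\cdot\|_s$ is equivalent to the graph norm of $H_{\rm L}^{s/2}$. For $\Phi=0$ this is the usual oscillator estimate, and $\Phi$ adds only terms of lower degree in $\bm{\Pi}$ with bounded coefficients. The graph norm is conserved, so $\|\psi(\tau)\|_s\le C\|\psi\|_s$. Duhamel's formula, followed by replacing $\mathcal{J}$ with $\eta_{\mathcal{N}}$ at both ends, completes the proof. \hfill$\square$

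\medskip
The atoms therefore follow the continuum quantum Hall Hamiltonian, with the original interaction and with Landau-level mixing included, for any number of cyclotron periods small compared with $1/\epsilon$. The statement applies to both bosons and fermions.

\subsection{Experimental parameters}

The force and the gradient both decrease rapidly with increasing cell size. As an illustration, take $^{87}$Rb in a square cell of side $1.5\ \mu$m, obtained by crossing the Raman beams at an angle. Then $\beta=2/\pi$ and $\omega_c/2\pi\approx325$~Hz. Gravity can supply $\bm{F}_0$, and Eq.~(\ref{eq:F0}) then sets the lattice speed to about $4.8$~mm/s. One cell passes in a tenth of a cyclotron period.

Choosing $\omega=100\,\omega_c$ gives $\epsilon\approx0.25$, about ten driving periods per cell, and $\Delta'/\hbar\approx2\pi\times43$~kHz/$\mu$m. The states $|f=1,m_F=1\rangle$ and $|f=2,m_F=1\rangle$ have nearly opposite magnetic moments, differing by $1.4$~MHz/G. For them the gradient is about $310$~G/cm, close to the value considered in Ref.~\cite{ASJ}. These numbers show only that the three time scales can be separated. We have not evaluated the constants in the theorems, so the bounds do not certify this particular choice.

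\section{Conclusions}

Flux lattices extend artificial magnetic fields over large areas, but imprint their own spatial structure on the bands. We have shown that uniform motion removes this structure. The chirped comb realizes the Landau Hamiltonian with two internal states, and a number of levels growing as a power of the frequency are flat to stretched-exponential accuracy. The flatness follows from an emergent magnetic translation symmetry. It therefore survives changes of pulse area and lattice profile that preserve (A)--(C).

The method has costs. It needs a strong constant force and well separated time scales, and our exponent $\alpha$ is small and has not been optimized. The levels are long-lived driven states rather than ground states, and we have not analysed their loading. For the comb we used the same ideal kicks as Ref.~\cite{ASJ}, and spontaneous emission is neglected throughout. The many-body bound holds at fixed atom number and for smooth potentials. Extending it to contact interactions at finite density remains open.

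\section*{Appendix: Growth of the expansion}

We prove Eq.~(\ref{eq:Gevrey}) with $\mu=6\nu+20$.

\emph{A majorant.} Let $y_0\ge1$ and $\Lambda\ge1$, and suppose that nonnegative numbers $y_m$ obey
\begin{equation}
y_m\le\Lambda\sum_{0\le i,j<m,\ i+j\le m}y_iy_j\qquad(1\le m\le N).
\label{eq:maj}
\end{equation}
Then $y_m\le(C\Lambda^2)^m$ for $1\le m\le N$, where $C$ depends only on $y_0$. To see this, let $c_m$ solve the recursion with equality, $\Lambda=1$ and $c_0=y_0$. Induction gives $y_m\le c_m\Lambda^{2m-1}$. The generating function $c(z)=\sum_{m\ge1}c_mz^m$ satisfies
\[
(1-z)c=y_0^2z+2y_0zc+c^2 .
\]
It is analytic near $z=0$ by the implicit function theorem, so $c_m\le C^m$.

\emph{Norms.} For a periodic matrix put $\|\mathsf{M}\|_\rho=\sum_{\bm{G}}\|\mathsf{M}_{\bm{G}}\|\rme^{\rho|\bm{G}|}$, and give $\mathsf{M}u\in\mathcal{S}$ the norm of $\mathsf{M}$. This norm is submultiplicative. For $\rho'<\rho$, and with zero mean in the second inequality,
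\begin{equation}
\|\partial_i\mathsf{M}\|_{\rho'}\le\frac{\|\mathsf{M}\|_\rho}{\rho-\rho'},\qquad
\|\partial_w^{-1}\mathsf{M}\|_{\rho'}\le\frac{C\|\mathsf{M}\|_\rho}{(\rho-\rho')^\nu}.
\label{eq:Cauchy}
\end{equation}
Fix $0<\rho\le1$ such that $P$, $\bm{\zeta}$, $\nabla S$, $\hat{\bm{a}}$ and the reduced inverse of $1-\hat{\mathcal{K}}^{-1}$ have finite norms, uniformly in $\tau$. By Eq.~(\ref{eq:zeta}), $\bm{D}$ obeys the first inequality up to a constant factor.

For a polynomial in $\bm{\Pi}$, take the supremum over $\tau$ for each word and sum over the words. The recursion (\ref{eq:I})--(\ref{eq:hp}) never reorders a word, so multiplication by $\Pi_i$ has norm one.

\emph{The series $W$ and $h_{\rm eff}$.} Fix $N$ and put $\rho_m=\rho(1-m/2N)$. For $1\le m\le N$, let $y_m$ be the larger of $\|W_m\|_{\rho_m}$ and $\|h_{m+1}\|$, and let $y_0=\max(1,\|P\|_\rho)$.

Step $m$ of the recursion uses at most two derivatives in $I_m$, one more in $Q_1Z_m$, and one application of $\partial_w^{-1}$. Divide the width $\rho_{m-1}-\rho_m$ equally among these four operations. The products $W_{m-j}h_j$ and $W_{m+1-j}h_j$ are bounded by $y_{m-j}y_{j-1}$ and $y_{m+1-j}y_{j-1}$, where $2\le j\le m$. Hence Eq.~(\ref{eq:maj}) holds with $\Lambda=CN^{\nu+3}$. The coefficients do not depend on $N$, so we may set $N=m$ and obtain
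\begin{equation}
\|W_m\|_{\rho/2},\ \|h_{m+1}\|\le(Cm^{2\nu+6})^m .
\label{eq:Wm}
\end{equation}

\emph{The series $\chi$, $\lambda$ and $\Xi$.} On oscillator vectors use the $\ell^1$ norm in the basis $|l\rangle$, and define
\[
\Big\|\sum_l\varphi_l|l\rangle\Big\|_*=\sum_l\sup_\tau\|\varphi_l\|_{\rho/2}.
\]
On levels up to $l$, each $\Pi_i$ has norm at most $C(l+1)^{1/2}$. Together with Eq.~(\ref{eq:Cauchy}) at $\rho'=0$, this proves the last inequality in Eq.~(\ref{eq:Gevrey}).

Again fix $N$. For $1\le j\le N$, the words in $h_{3+j}$ and $W_j$ have length at most $3j$. Equation~(\ref{eq:Wm}) then shows that, on levels up to $n+3N$, both operators have norm at most $L^j$, where
\[
L=C(n+N)^{6\nu+20}.
\]
The reduced resolvent of $h_{\rm L}$ has norm at most $1/|B|$ and annihilates the term $\lambda_m\chi_0$ in Eq.~(\ref{eq:RS}). It follows that the numbers $y_m=L^{-m}\max(\|\chi_m\|,|\lambda_m|)$, with $y_0=1$, obey Eq.~(\ref{eq:maj}) with a constant $\Lambda$. Thus $\|\chi_m\|,|\lambda_m|\le(CL)^m$.

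Finally, $\Xi_m=\sum_{j=0}^mW_j\chi_{m-j}$ obeys the same bound with a larger constant. Setting $N=m$ gives Eq.~(\ref{eq:Gevrey}).

\end{document}
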